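# Strong Structural Stabilizability of Linear Time-Varying Systems by a Single Controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems $\dot x(t)=A(t)x(t)+B(t)u(t)$ in which each coefficient is only known to be zero, nonzero, or arbitrary. Strong structural controllability provides a control for each such system, but that control depends on the unknown coefficients. We determine the patterns for which one controller serves all systems. The main result is a graph condition, testable in polynomial time, that is necessary and sufficient for robust stabilizability under measurable time variation, for all signs and bounds of the coefficients. If it holds, a constant linear gain suffices. If it fails, then for some signs and bounds no causal controller succeeds, not even a nonlinear one that measures the coefficients. We also characterize quadratic stabilizability irrespective of bounds, for any number of inputs and any prescribed signs, which Wei did in 1990 for a class of single-input systems. Finally, the two classical conditions for strong structural controllability are shown to characterize the existence of one compensator for constant coefficients, and of one feedback that steers to zero in prescribed time.

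## I. Introduction

This paper is concerned with feedback control of the system
$$\dot x(t)=A(t)x(t)+B(t)u(t),\qquad x(t)\in\mathbb R^n,\quad u(t)\in\mathbb R^r, \tag{1}$$
when modeling has fixed the positions of the nonzero coefficients but not their values.

Mayeda and Yamada [1] found the patterns for which every time-invariant system (1) is controllable. Their result has since been related to zero forcing [2], [3] and extended to patterns with arbitrary entries [4]. Reissig, Hartung and Svaricek [5] found the stronger condition under which every time-varying system of a pattern is controllable. All these theorems say that *for every system there is a control*. Computing that control requires the very coefficients that were assumed unknown, including their future values. To act on knowledge of the structure, one needs the quantifiers in the opposite order: *there is a controller for all systems*.

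In robust control, this question is known as stabilizability irrespective of the bounds of the uncertainty. Wei [6] answered it for quadratic stabilization by linear feedback, for single-input systems whose sign-definite entries form a chain from the input through all states. Related results, mainly for constant coefficients, are in [7]–[10]. For several inputs, a sufficient condition is given in [11]. We know of no necessary and sufficient condition for general patterns, even for quadratic stabilization. Arbitrary controllers pose a further difficulty, since for a fixed uncertainty set nonlinear feedback can succeed where linear feedback fails [12], [13].

We solve these problems for all patterns. The answers are four nested graph conditions, each strictly stronger than the one above it.

| For all signs and bounds there is | Condition | Theorem |
|---|---|---|
| one stabilizing linear compensator, coefficients being constant | $(G_1)$ | 1 |
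| one stabilizing controller of any causal kind, or equivalently a constant gain | $(G_2)$ | 2 |
| a constant gain with a common quadratic Lyapunov function | $(G_3)$ | 3 |
| a constant gain for each prescribed decay rate | $(G_4)$ | 4 |

Here $(G_1)$ is the condition of [1], [4], and $(G_4)$ is the continuous-time condition of [5]. Thus neither of the known conditions describes robust stabilizability of time-varying systems.

Section II fixes the terminology. The four theorems are proved in Section III, the main one in Section III-B. Section IV contains the dual results on observers.

## II. Preliminaries

### A. Basic Notation

All matrices are real. The Euclidean norm and its induced norm are written $|\cdot|$. The $j$th unit vector is $e_j$, and $\mathbb R^J$ is the span of the $e_j$ with $j\in J$. For a vector or matrix $X$, the rows with indices in $V$ form $X_V$. A matrix is *Hurwitz* if its eigenvalues have negative real parts. Differential equations and inequalities are meant almost everywhere (a.e.).

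We put $M=(A,B)$ and $z=(x,u)\in\mathbb R^{n+r}$, so that (1) reads $\dot x=M(t)z$.

### B. Patterns, Boxes and Graphs

A *pattern* is an $n\times(n+r)$ matrix $\mathcal M=(\mathcal A,\mathcal B)$ with entries $\circ$ (zero), $\star$ (nonzero) and $?$ (arbitrary), as in [4]. A *signing* $\sigma$ assigns a sign $\sigma_{ij}=\pm1$ to each $\star$.

**Definition 1.** For a signing $\sigma$ and $R\ge1$, the *box* $\mathbf M(\sigma,R)$ is the set of matrices $M$ with
$$M_{ij}=0\ \text{ if }\mathcal M_{ij}=\circ,\qquad \sigma_{ij}M_{ij}\in[1/R,R]\ \text{ if }\mathcal M_{ij}=\star,\qquad |M_{ij}|\le R\ \text{ if }\mathcal M_{ij}=\,?.$$
The system (1) is *in the box* if $M(\cdot)$ is measurable on $[0,\infty)$ and takes its values there.

Boxes are compact and convex, and every matrix of the pattern lies in one of them.

The graph of $\mathcal M$ has the vertices $1,\dots,n+r$ and an edge from $j$ to $i$ whenever $\mathcal M_{ij}\ne\circ$. The edge is *firm* if $\mathcal M_{ij}=\star$. Throughout, $V$ is a subset of $\{1,\dots,n\}$, and $\operatorname{Post}_V(v)$ is the set of successors of $v$ in $V$.

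**Definition 2.** The following notions are relative to $V$.

- A vertex $v$ *points at* $w$ if $\operatorname{Post}_V(v)=\{w\}$ and the edge is firm. The case $v=w$ is allowed.
- A vertex $v$ *ties* two distinct vertices $w,w'$ if $v\notin V$, $\operatorname{Post}_V(v)=\{w,w'\}$, and both edges are firm.
- A vertex $w\in V$ is a *sink* if $\operatorname{Post}_V(w)=\emptyset$.
- A vertex $w\in V$ is *anchored* if there is a sequence $w_0,\dots,w_m=w$, $m\ge0$, in which $w_0$ is a sink and any two consecutive members are tied by some vertex.

### C. Controllers and Subsystems

**Definition 3.** A gain $K$ *stabilizes* a box, with *rate* $\lambda>0$ and *overshoot* $c$, if under $u=Kx$ every solution of every system in the box satisfies $|x(t)|\le c\,\mathrm e^{-\lambda t}|x(0)|$. The box is *quadratically stabilizable* if there are $K$ and a symmetric positive definite $S$ such that $p^\top(A+BK)Sp<0$ for all $p\neq0$ and all $(A,B)$ in the box.

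**Definition 4.** A *strategy* for a box assigns a measurable, locally bounded input $u$ to each initial state $x_0$ and each system $M(\cdot)$ in the box, in such a way that, for every $t$, the restriction of $u$ to $[0,t)$ is determined by $x_0$ and the restriction of $M$ to $[0,t)$.

Every well-posed deterministic feedback law defines a strategy. The law may be nonlinear, dynamic or adaptive, and it may use the past and present values of the coefficients.

Our constructions use induction over the subsystems
$$\dot z_V=M_V(t)z, \tag{2}$$
in which all $z_j$ with $j\notin V$ are regarded as inputs. A *gain for $V$* is a matrix $W$ with $W_V=\mathrm{id}$, applied through $z=Wz_V$. For $V=\{1,\dots,n\}$ this is a state feedback for (1). For $V=\emptyset$ it means $z=0$, which counts as stabilizing with any rate.

## III. Stabilizability

Each of our four conditions requires that *for every non-empty $V$ there are vertices $v$ and $w$ such that, relative to $V$, $v$ points at $w$ and*

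- **$(G_1)$** $v\notin V$ or $V$ contains a sink;
- **$(G_2)$** $v\notin V$ or $w$ is anchored;
- **$(G_3)$** $v\notin V$ or $w$ is a sink;
- **$(G_4)$** $v\notin V$.

Clearly $(G_4)\Rightarrow(G_3)\Rightarrow(G_2)\Rightarrow(G_1)$. We begin with two lemmas for proving necessity. The first constructs coefficient matrices column by column.

**Lemma 1.** Let $T$ be a compact space, and let $p\colon T\to\mathbb R^V\subseteq\mathbb R^n$ and $f\colon T\to\mathbb R$ be continuous, where $p_i$ has no zeros for $i\in V$. Let $j$ be a vertex for which one of the following holds.

- (a) $\operatorname{Post}_V(j)=\emptyset$ and $f=0$.
- (b) Some edge from $j$ into $V$ is not firm.
- (c) $p_ip_k>0$ on $T$ for two distinct $i,k\in\operatorname{Post}_V(j)$.
- (d) $fp_i>0$ on $T$ for some $i\in\operatorname{Post}_V(j)$.

Then $p^\top m=f$ for some continuous $m\colon T\to\mathbb R^n$ such that $m_i=0$ if $\mathcal M_{ij}=\circ$, and $m_i$ is nonzero and of constant sign if $\mathcal M_{ij}=\star$.

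*Proof.* Start with $m_i=\delta>0$ wherever $\mathcal M_{ij}\ne\circ$. This settles (a). In case (b), solve the equation for the entry belonging to the edge that is not firm. In case (c), put $m_k=-L$ and solve for $m_i$, which is positive on $T$ if $L$ is large. In case (d), solve for $m_i$, which is positive on $T$ if $\delta$ is small. ∎

By compactness, a matrix function whose columns are of this kind takes its values in a single box. The second lemma lets the coefficients react to the state.

**Lemma 2.** Let finitely many continuous maps $(A^\alpha,B^\alpha)$ from $[0,1]$ into a box be given, together with curves $p^\alpha$ and a number $\kappa>0$ such that
$$\dot p^\alpha=-(A^\alpha)^\top p^\alpha,\qquad (B^\alpha)^\top p^\alpha=0,\qquad p^\alpha(1)\in\kappa\operatorname{conv}\{p^\beta(0)\}_\beta . \tag{3}$$
Put $\phi(x)=\max_\alpha p^\alpha(0)^\top x$. Then for every strategy and every $x_0$ there is a system in the box for which $\phi(x(k))\ge\kappa^{-k}\phi(x_0)$ for all integers $k\ge0$.

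*Proof.* Suppose $M$ has been defined on $[0,k)$. This determines $x(k)$. Choose $\alpha$ attaining the maximum in $\phi(x(k))$, and put $M(k+t)=(A^\alpha(t),B^\alpha(t))$ for $t\in[0,1)$. By (3), $p^\alpha(t)^\top x(k+t)$ is constant, whatever the input. Hence
$$\phi(x(k))=p^\alpha(1)^\top x(k+1)\le\kappa\,\phi(x(k+1)).\qquad∎$$

### A. Stabilizability of Time-Invariant Systems

By [1], [4], every constant pair $(A,B)$ of the pattern is controllable iff $(G_1)$ holds. We show that this condition already yields a common controller.

**Theorem 1.** The condition $(G_1)$ holds iff for every box there is a linear time-invariant dynamic state feedback that makes the closed loop Hurwitz for all constant $(A,B)$ in the box. Its order can be taken to be at most $n$.

*Proof.* Suppose $(G_1)$ fails for $V$, and let $p=\sum_{i\in V}e_i$. If no vertex points at a member of $V$, Lemma 1 with $f=0$ gives a matrix of the pattern with $p^\top M=0$. Otherwise, $V$ has no sink and no vertex outside $V$ points at a member of $V$. Then Lemma 1, with $f=1$ for $j\in V$ and $f=0$ for $j\notin V$, gives $p^\top A=p^\top$ and $p^\top B=0$. In both cases the pair is not stabilizable.

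Now assume $(G_1)$ and fix a box. We use the standard high-gain and low-gain principles; for the latter see [14]. Let $F,b,c,d$ and $\beta>0$ be continuous functions on the box, with $F$ Hurwitz and $d,\beta$ scalar, and consider
$$\text{(H)}\ \begin{pmatrix}F&b\\c&d-g\beta\end{pmatrix},\qquad\qquad \text{(L)}\ \begin{pmatrix}F&b\\\varepsilon c&\varepsilon d\end{pmatrix}.$$
As $g\to\infty$ or $\varepsilon\to0$, all eigenvalues but one approach those of $F$. The remaining one is $-g\beta+O(1)$ or $\varepsilon(d-cF^{-1}b)+O(\varepsilon^2)$, respectively, uniformly on the box. So (H) is Hurwitz on the whole box for large $g$. As the box is connected, the same is true of (L) for a suitable $\varepsilon\neq0$, provided the *static gain* $d-cF^{-1}b$ has no zeros. The static gain is the value of $c\xi+d$ at the equilibrium $\xi$ obtained by freezing the last coordinate at $1$.

A *compensator for $V$* is a set of equations
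$$z=Wz_V+E\zeta,\qquad \dot\zeta=P\zeta+Qz_V,\qquad\text{where } W_V=\mathrm{id},\ E_V=0. \tag{4}$$
Its *steady states* are the vectors $z$ that occur in constant solutions $(z,\zeta)$ of (4).

Call a set $J$ of vertices *triangular for $V$* if there are an ordering $w_1,\dots,w_k$ of $V$ and a bijection $\mu\colon V\to J$ such that $\mu(w_i)$ points at $w_i$ relative to $\{w_i,\dots,w_k\}$. Repeated use of $(G_1)$ shows that every $V$ has such a set. The submatrix of $M$ with rows $V$ and columns $J$ is then triangular with nonzero diagonal, so
$$M_Vz\neq0\quad\text{for all } z\in\mathbb R^J\setminus\{0\}\text{ and all } M\text{ in the box}. \tag{5}$$

We prove the following by induction on $|V|$: *if $J$ is triangular for $V$, then (2) has a stabilizing compensator of order at most $|V|$ whose steady states lie in $\mathbb R^J$.* This is trivial for $V=\emptyset$. Otherwise, either some $v\notin V$ points at some $w$, or $V$ has a sink $w$. Put
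$$V'=V\setminus\{w\},\qquad j=\mu(w),\qquad J'=J\setminus\{j\}.$$
Then $J'$ is triangular for $V'$. Let $(z',\zeta)$ obey the equations of the compensator provided for $V'$ and $J'$.

In the first case, put $z=z'+yf$ with $f=e_w-g\sigma_{wv}e_v$. Then $z_{V'}=z'_{V'}$ and $y=z_w-z'_w$, so this defines a compensator for $V$. In the coordinates $(z_{V'},\zeta,y)$, the closed loop has the form (H) with $\beta=|M_{wv}|$.

In the second case, $w$ has no successors in $V$. So $w\notin J$, and we may assume $z'_w\equiv0$. Put $z=z'+yf$ with $f=\varepsilon^{-1}e_w+e_j$. Then $y=\varepsilon z_w$ and $z'_{V'}=(z-ye_j)_{V'}$, so this again defines a compensator for $V$. Since $M_Vz=M_V(z'+ye_j)$, the closed loop has the form (L) in the coordinates $(z_{V'},\zeta,y)$. Its static gain is $(M(z'+e_j))_w$ for some $z'\in\mathbb R^{J'}$ with $M_{V'}(z'+e_j)=0$. This is nonzero by (5).

In both cases we obtain a stabilizing compensator for $V$ whose steady states lie in $\mathbb R^{J'}+\mathbb Rf$. If $f\in\mathbb R^J$, we are done. Otherwise choose a linear form $h$ that vanishes on $\mathbb R^J$ and has $h(f)=1$. Add one state $\theta$ with $\dot\theta=\varepsilon' h(z)$, and require $z-\theta e_j$ to obey the compensator just constructed. The steady states now lie in $\mathbb R^J$.

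The closed loop is once more of the form (L). Its static gain is $h(z)$ for some $z\in e_j+\mathbb R^{J'}+\mathbb Rf$ with $M_Vz=0$. If $h(z)=0$, then $z\in\mathbb R^J\setminus\{0\}$, contrary to (5). So a suitable $\varepsilon'$ completes the induction. ∎

For the single-input class in [7], [8], a constant gain suffices. With two inputs, dynamics may be indispensable.

**Example 1.** The pattern
$$\mathcal A=\begin{pmatrix}\star&\circ\\\circ&\circ\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}\star&?\\?&\star\end{pmatrix}$$
satisfies $(G_1)$. Suppose $A+BK$ is Hurwitz for $A=\operatorname{diag}(1,0)$ and all $B=\left(\begin{smallmatrix}1&\beta\\\gamma&1\end{smallmatrix}\right)$ with $|\beta|,|\gamma|\le1$. The determinant at $\beta=\gamma=\pm1$ gives $K_{22}>|K_{12}|$. The trace at $\gamma=0$, $\beta=\pm1$ then gives $1+K_{11}<-|K_{21}|$. So the determinant at $\beta=\gamma=0$, which is $(1+K_{11})K_{22}-K_{12}K_{21}$, is negative. This is a contradiction.

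### B. Stabilizability of Time-Varying Systems

We come to the main result.

**Theorem 2.** The condition $(G_2)$ is equivalent to each of the following statements.

- (i) Every box is stabilized by a constant gain.
- (ii) There is one state feedback law, depending only on the pattern, under which $x(t)\to0$ exponentially for every initial state and every system that lies in some box.
- (iii) For every box there is a strategy under which $x(t)\to0$ for every initial state and every system in the box.

*Proof.* We show $(G_2)\Rightarrow\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow(G_2)$.

**$(G_2)\Rightarrow$ (i).** Fix a box $\mathbf M(\sigma,R)$. We construct a stabilizing gain for every $V$ by induction on $|V|$.

Suppose $W$ is a stabilizing gain for a set $V'$, with rate $\lambda$ and overshoot $c$. Let $\|\xi_0\|$ be the supremum of $\mathrm e^{\lambda t}|\xi(t)|$ over all $t\ge0$ and all closed-loop solutions starting at $\xi_0$. This is a norm with $|\xi|\le\|\xi\|\le c|\xi|$. The class of systems in the box is closed under shifts and concatenation, so $\mathrm e^{\lambda t}\|\xi(t)\|$ is non-increasing along closed-loop solutions. By variation of constants,
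$$\dot\xi=M_{V'}W\xi+d\quad\Longrightarrow\quad \dot X\le-\lambda X+c|d|,\qquad\text{where } X=\|\xi\|. \tag{6}$$

Let $V\neq\emptyset$, and let $v,w$ be as in $(G_2)$.

*Case 1: $v\notin V$.* This is the usual backstepping step. Let $W$ stabilize $V'=V\setminus\{w\}$, and put
$$z=W\xi+y\,(e_w-g\sigma_{wv}e_v).$$
The map $(\xi,y)\mapsto z_V$ is bijective, so this defines a gain for $V$. Since $w$ is the only successor of $v$ in $V$, the closed loop satisfies
$$\dot\xi=M_{V'}W\xi+O(|y|),\qquad \dot y=-g|M_{wv}|\,y+O(|\xi|+|y|).$$
With $Y=|y|$ and a constant $\Gamma\ge1$ independent of $g$, it follows that
$$\dot X\le-\lambda X+\Gamma Y,\qquad \dot Y\le-(g/R-\Gamma)Y+\Gamma X.$$
For $g=R(\Gamma+\lambda+2\Gamma^2/\lambda)$, the function $U=X+\lambda Y/(2\Gamma)$ satisfies $\dot U\le-\lambda U/2$. So the gain stabilizes with rate $\lambda/2$.

*Case 2: $v\in V$ and $w$ is anchored.* Choose distinct vertices $w_0,\dots,w_m=w$ such that $w_0$ is a sink and some $v_l\notin V$ ties $w_{l-1}$ and $w_l$ for $1\le l\le m$. Put $v_{m+1}=v$, and note that $v\ne w_0$. Let $W$ stabilize
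$$V'=V\setminus\{w_0,\dots,w_m\}.$$
None of $w_0,v_1,\dots,v_{m+1}$ has a successor in $V'$. In particular, we may assume that row $w_0$ of $W$ vanishes.

The idea is to offset $z_v$ by a small multiple of $z_{w_0}$. Fast loops make $v_m$ cancel the effect of this offset on $w_m$, then make $v_{m-1}$ cancel the effect of $v_m$ on $w_{m-1}$, and so on. The signal that finally reaches $w_0$ has unknown size but known sign.

Define signs recursively by $s_0=1$ and
$$\tau_{l+1}=s_l\,\sigma_{w_lv_{l+1}}\quad(0\le l\le m),\qquad s_l=-\tau_l\,\sigma_{w_lv_l}\quad(1\le l\le m).$$
For $\varepsilon\in(0,1]$ and $\eta\in\mathbb R^{m+1}$, put
$$z=W\xi+\sum_{l=1}^{m+1}\tau_l\eta_l\,e_{v_l}+\varepsilon\sum_{l=1}^{m}s_l\eta_l\,e_{w_l}-\varepsilon^{-1}\eta_{m+1}\,e_{w_0}. \tag{7}$$
Here $z_{w_0}$ determines $\eta_{m+1}$, then $z_{V'}$ determines $\xi$, and then $z_{w_l}$ determines $\eta_l$. So $(\xi,\eta)\mapsto z_V$ is bijective, and (7) defines a gain for $V$.

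Write $\alpha_l=|M_{w_lv_l}|$ and $\beta_l=|M_{w_lv_{l+1}}|$. These are functions of time with values in $[1/R,R]$. Let $\Delta=|\xi|+\varepsilon|\eta|$. In what follows, all implied constants are independent of $\varepsilon$ and of the system.

Insert (7) into (2) and use $M_Ve_{w_0}=0$. The row $w_0$, the rows $V'$, and the rows $w_1,\dots,w_m$ give, in this order,
$$\begin{aligned}
\dot\eta_{m+1}&=\varepsilon\bigl(-\beta_0\eta_1+O(\Delta)\bigr),\\
\dot\xi&=M_{V'}W\xi+O\bigl(\varepsilon(|\xi|+|\eta|)\bigr),\\
\varepsilon\dot\eta_l&=-\alpha_l\eta_l+\beta_l\eta_{l+1}+O(\Delta),\qquad 1\le l\le m.
\end{aligned} \tag{8}$$
The error terms absorb the derivative $\dot\eta_{m+1}$ that appears in row $v$, which is $O(\varepsilon(|\xi|+|\eta|))$ by the first line. They also absorb the terms $(W\dot\xi)_{w_l}$, which are $O(\Delta)$ by the second line.

For $1\le l\le m+1$, let $h_l$ be the distance of $\eta_l$ from the interval
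$$I_l=\bigl\{\theta\,\eta_{m+1}:\ R^{-2(m+1-l)}\le\theta\le R^{2(m+1-l)}\bigr\}.$$
Then $h_{m+1}=0$, and $(\beta_l/\alpha_l)I_{l+1}\subseteq I_l$ for $1\le l\le m$. If $q$ is the point of $I_{l+1}$ nearest to $\eta_{l+1}$, then
$$-\alpha_l\eta_l+\beta_l\eta_{l+1}=-\alpha_l\Bigl(\eta_l-\frac{\beta_l}{\alpha_l}q\Bigr)+\beta_l(\eta_{l+1}-q).$$
Where $h_l>0$, the first term on the right is directed towards $I_l$ and has modulus at least $h_l/R$. The second has modulus at most $Rh_{l+1}$. The end points of $I_l$ move with speed $O(\Delta)$, and $\dot h_l=0$ a.e. on the set where $h_l=0$. Hence
$$\varepsilon\dot h_l\le-h_l/R+Rh_{l+1}+O(\Delta),\qquad 1\le l\le m.$$

Put $H=\sum_{l=1}^m(2R^2)^lh_l$ and $Y=|\eta_{m+1}|$. The last inequalities and the first line of (8) give
$$\varepsilon\dot H\le-\frac{H}{2R}+O(\Delta),\qquad \varepsilon^{-1}\dot Y\le-R^{-2m-1}Y+Rh_1+O(\Delta).$$
Moreover, $|\eta|=O(H+Y)$. Let $\Sigma=X+H+Y$. Together with (6), we obtain constants $\nu,\Gamma>0$, independent of $\varepsilon$, such that
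$$\begin{aligned}
\dot X&\le-\nu X+\Gamma\varepsilon\Sigma,\\
\varepsilon\dot H&\le-\nu H+\Gamma X+\Gamma\varepsilon\Sigma,\\
\varepsilon^{-1}\dot Y&\le-\nu Y+\Gamma(X+H)+\Gamma\varepsilon\Sigma.
\end{aligned}$$
Let $b=1+\Gamma/\nu$, $a=1+\Gamma(b+1)/\nu$ and $U=aX+b\varepsilon H+Y/\varepsilon$. Then
$$\dot U\le-\nu\Sigma+(a+b+1)\Gamma\varepsilon\Sigma\le-\nu\Sigma/2$$
if $\varepsilon$ is small. Once $\varepsilon$ is fixed, each of $U$, $\Sigma$ and $|z_V|$ is bounded by a constant multiple of the others. So (7) is stabilizing, and the induction is complete.

**(i) $\Rightarrow$ (ii).** We search through a list of gains, in the manner of Fu and Barmish [15]. There are countably many boxes with integer $R$, and every box is contained in one of them. Choose a stabilizing gain for each, and arrange these in a sequence $K_1,K_2,\dots$ in which each occurs infinitely often.

Let $t_1=0$, and apply $u=K_qx$ from time $t_q$ on. Let $t_{q+1}$ be the first integer $t>t_q$, if there is one, at which
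$$|x(t)|>q\,\mathrm e^{-(t-t_q)/q}|x(t_q)|.$$
For a system in some box, there is an index $q$ such that $K_q$ stabilizes that box with overshoot at most $q$ and rate at least $1/q$. The switching therefore stops at this index or earlier. From then on, $x$ decays exponentially at integer times. It does so at all times because the closed-loop matrix is bounded.

**(ii) $\Rightarrow$ (iii).** The feedback law defines a strategy for every box.

**(iii) $\Rightarrow(G_2)$.** Suppose $(G_2)$ fails for $V$. Then no vertex outside $V$ points at a member of $V$, and no vertex at all points at an anchored one. Let $\rho(t)=\mathrm e^{-t}/2$, and define two curves $p^\pm\colon[0,1]\to\mathbb R^V$ by
$$p_i^\pm=\begin{cases}1&\text{if } i\text{ is a sink},\\ 1\pm\rho&\text{if } i\text{ is anchored but not a sink},\\ \pm\rho&\text{if } i\in V\text{ is not anchored}.\end{cases}$$
Both $p^+(1)$ and $p^-(1)$ lie on the segment joining $p^+(0)$ and $p^-(0)$.

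Regard $p^\pm$ as one function $p$ on the disjoint union $T$ of two copies of $[0,1]$. Then $p_ip_k>0$ whenever $i,k\in V$ are both anchored or both not anchored. The first two equations in (3) amount to $p^\top Me_j=f_j$ for all vertices $j$, where $f_j=\pm\rho$ if $j\in V$ is not a sink, and $f_j=0$ otherwise.

We check that Lemma 1 applies to every $j$. By its cases (a) and (b), we may assume that $\operatorname{Post}_V(j)\ne\emptyset$ and that all edges from $j$ into $V$ are firm.

- Let $j\notin V$. Then $j$ has at least two successors in $V$. If it has exactly two, it ties them, so both or neither are anchored. If it has more, two of them are again of the same kind. Case (c) applies.
- Let $j\in V$. If some successor $i\in V$ is not anchored, then $f_jp_i=\rho^2>0$, and (d) applies. Otherwise all successors in $V$ are anchored. There are then at least two of them, and (c) applies.

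Thus Lemma 2 applies in some box with $\kappa=1$. For $x_0=p^+(0)$ and any strategy, some system in that box has $\phi(x(k))\ge\phi(x_0)>0$ for all $k$. So (iii) fails. ∎

The condition $(G_2)$ can be tested as follows.

1. Start with $V=\{1,\dots,n\}$.
2. If some $v\notin V$ points at some $w$, delete $w$ from $V$.
3. Otherwise, if some vertex points at an anchored $w$, delete the vertices $w_0,\dots,w_m$ of a shortest sequence anchoring $w$.
4. Repeat steps 2 and 3 until neither applies.

If a non-empty set remains, it violates $(G_2)$. If nothing remains, the construction in the proof, applied to the sets visited, gives (i) and hence $(G_2)$. There are at most $n$ rounds, each taking $O(n(n+r))$ operations.

The gain in (i) also handles nonlinear networks $\dot x=f(t,z)$, where $f$ is continuously differentiable, $f(t,0)=0$, and the Jacobian $D_zf$ lies in the box. Indeed, $f(t,z)=\bigl(\int_0^1D_zf(t,\theta z)\,d\theta\bigr)z$ and the box is convex, so the origin becomes globally exponentially stable.

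**Example 2.** Let
$$\mathcal A=\begin{pmatrix}\circ&\circ&\star\\\circ&\circ&\circ\\\circ&\star&\star\end{pmatrix},\qquad\mathcal B=\begin{pmatrix}\star\\\star\\\circ\end{pmatrix}.$$
For each non-empty proper subset $V$, some vertex outside $V$ points at a member of $V$. For $V=\{1,2,3\}$, the vertex $1$ is a sink and the anchored vertices are $1$ and $2$. The only pointing vertex is $2$, and it points at $3$. So $(G_1)$ holds and $(G_2)$ fails. All time-invariant systems of this pattern are controllable, and those in any one box share a stabilizing compensator. Yet in some box no causal controller stabilizes all time-varying systems.

Theorem 2 covers all signings at once, as is customary in the strong structural theory. For one prescribed signing, the corresponding problem is coNP-hard. To see this, let $\mathcal A$ be zero and let $\mathcal B$ contain no $?$.

- If some $B$ with signs $\sigma$ has dependent rows, a nonzero linear function of $x$ is conserved, and stabilization is impossible.
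- Otherwise, fix $R$ and let $y(x)$ be the point of least norm in $\{B^\top x:(0,B)\in\mathbf M(\sigma,R)\}$, which is a product of intervals. The map $y$ is Lipschitz, positively homogeneous, and nonzero for $x\ne0$. The feedback $u=-y(x)$ gives $x^\top\dot x\le-|y(x)|^2$, so it stabilizes.

Deciding whether all matrices with given signs have independent rows is coNP-complete [16].

### C. Quadratic Stabilizability

For quadratic stabilization, a simple criterion exists even when the signs are prescribed. The next theorem solves the problem of [6], [11] with no restriction on the pattern or on the number of inputs.

**Theorem 3.** Let $\sigma$ be a signing, and consider the following condition.

**$(G_3^\sigma)$** For every non-empty $V$, some vertex $v$ points at some $w$, where $v\notin V$, or $w$ is a sink, or $v=w$ and $\sigma_{ww}=-1$.

The box $\mathbf M(\sigma,R)$ is quadratically stabilizable for every $R$ iff $(G_3^\sigma)$ holds. In particular, every box is quadratically stabilizable iff $(G_3)$ holds.

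*Proof.* A *certificate for $V$* is a family of linear forms $\ell_1,\dots,\ell_{n+r}$ on $\mathbb R^V$ with two properties. First, $\ell_j(p)=\sum_{k\in V}S_{jk}p_k$ for $j\in V$, where $S$ is symmetric positive definite. Second,
$$\sum_{i\in V}\sum_{j=1}^{n+r}M_{ij}\,p_i\,\ell_j(p)<0\quad\text{for all } p\neq0\text{ and all } M\in\mathbf M(\sigma,R). \tag{9}$$
Putting $\ell(p)=(Sp,KSp)$ shows that quadratic stabilizability means the existence of a certificate for $\{1,\dots,n\}$. Restriction of such a certificate to $\mathbb R^V$ gives a certificate for $V$.

*Sufficiency.* We use induction on $|V|$. The first two steps below are versions of Wei's two augmentations [6]. Let $v,w$ be as in $(G_3^\sigma)$, and let $V'=V\setminus\{w\}$. Take a certificate for $V'$, scaled so that the sum in (9) is at most $-|p_{V'}|^2$, and modify it as follows.

- If $v\notin V$, write $\ell_w=\sum_{j\in V'}s_jp_j$. Add $s_jp_w$ to $\ell_j$ for $j\in V'$, add $dp_w$ to $\ell_w$, and add $-g\sigma_{wv}p_w$ to $\ell_v$.
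- If $v\in V$ and $w$ is a sink, add $-g\sigma_{wv}p_w$ to $\ell_v$, and replace $\ell_w$ by $-g\sigma_{wv}p_v+dp_w$.
- If $v=w$ and $\sigma_{ww}=-1$, replace $\ell_w$ by $gp_w$.

Here $g>0$. The new matrix $S$ is symmetric, and it is positive definite for large $d$. In the first case $d$ can be fixed independently of $g$, and in the second $\ell_w$ does not enter (9). Since $w$ is the only successor of $v$ in $V$, the new sum in (9) is at most
$$-|p_{V'}|^2+\Gamma|p||p_w|-(g/R)\,p_w^2,$$
with $\Gamma$ independent of $g$. For large $g$, this is negative for all $p\ne0$.

*Necessity.* Fix $V\ne\emptyset$, and take a certificate for $V$ for each integer $R\ge2$. We suppress the dependence on $R$ and consider only edges into $V$.

For a firm edge from $j$ to $i$, let $t_{ij}=\sigma_{ij}p_i\ell_j(p)$, and put $q=-\sum t_{ij}$. Let $N$ be the sum of the moduli of the negative $t_{ij}$. Let $P$ be the sum of the positive $t_{ij}$, plus the sum of $|p_i\ell_j(p)|$ over the edges that are not firm. The worst choice of $M$ in (9) gives $RP<N/R$ for $p\neq0$. Since $q\ge N-P$, the quadratic form $q$ is positive definite, and
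$$P\le\delta q,\qquad N\le(1+\delta)q,\qquad\text{where }\delta=1/(R^2-1). \tag{10}$$

Choose linear coordinates $y$ in which $q=|y|^2$. Write
$$p_i=\pi_i\,a_i^\top y,\qquad \ell_j=\omega_j\,b_j^\top y,\qquad \gamma_{ij}=\pi_i\omega_j,$$
with unit vectors $a_i,b_j$ and with $\pi_i>0$, $\omega_j\ge0$. For unit vectors $a,b$, the extreme values of $(a^\top y)(b^\top y)$ on the unit ball are $(a^\top b\pm1)/2$. So (10) gives $\gamma_{ij}\le2\delta$ for edges that are not firm, and for firm edges it gives
$$\gamma_{ij}(1+\sigma_{ij}a_i^\top b_j)\le2\delta,\qquad \gamma_{ij}\le1+2\delta. \tag{11}$$

Pass to a subsequence $R\to\infty$ along which all $a_i$ and $b_j$, and the $\gamma_{ij}$ of all edges, converge. We mark limits by a bar. We may also assume that one fixed $w\in V$ minimizes $\pi_i$ along the subsequence.

Call an edge *heavy* if $\bar\gamma_{ij}>0$. A heavy edge is firm, and $\bar b_j=-\sigma_{ij}\bar a_i$ by (11). In the limit, the definition of $q$ becomes
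$$|y|^2=\sum_{\text{heavy edges}}\bar\gamma_{ij}\,(\bar a_i^\top y)^2 .$$
The space has dimension $|V|$. Hence the vectors $\bar a_i$, $i\in V$, form a basis, and a heavy edge ends at every $i\in V$.

Let a heavy edge lead from $v$ to $w$. If $v$ had another successor $i\in V$, then $\gamma_{iv}\ge\gamma_{wv}$ by the choice of $w$. That edge would be heavy too, and $\bar a_i=\pm\bar a_w$, which is impossible. So $v$ points at $w$.

It remains to treat the case that $v\in V$ and $w$ has a successor $i\in V$. Then $\gamma_{ww}\le\gamma_{iw}$, so $\gamma_{ww}$ is bounded. Expand $b_j=\sum_k\beta_{jk}a_k$. The coefficients converge because the $\bar a_k$ form a basis. In particular, $\beta_{vw}\to-\sigma_{wv}$, and $\beta_{vk}\to0$ for $k\ne w$. For $j,k\in V$ we have
$$S_{jk}=\omega_j\beta_{jk}/\pi_k .$$
If $v\ne w$, multiplying $S_{vw}^2\le S_{vv}S_{ww}$ by $\pi_w^4$ gives
$$\gamma_{wv}^2\,\beta_{vw}^2\le\gamma_{wv}\,\gamma_{ww}\,\frac{\pi_w}{\pi_v}\,\beta_{vv}\,\beta_{ww}.$$
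The left side has a positive limit and the right side tends to zero, a contradiction. So $v=w$. Then $S_{ww}>0$ gives $\beta_{ww}>0$, and therefore $\sigma_{ww}=-1$. This proves $(G_3^\sigma)$.

Finally, $(G_3)$ implies $(G_3^\sigma)$ for every $\sigma$, and coincides with it when all signs are positive. ∎

The procedure of Section III-B adapts to $(G_3^\sigma)$: delete admissible vertices $w$ one at a time.

If no vertex has two firm outgoing edges, there are no ties, and $(G_2)$ coincides with $(G_3)$. This covers Wei's class, where the firm edges form a path and all signings are equivalent under sign changes of the coordinates. So in that class, if linear quadratic stabilization fails for some bounds, then every causal controller fails for sufficiently large bounds. For general patterns this is not so.

**Example 3.** The pattern
$$\mathcal A=\begin{pmatrix}\star&\circ\\\circ&\circ\end{pmatrix},\qquad\mathcal B=\begin{pmatrix}\star\\\star\end{pmatrix}$$
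is shown in [5] to contain an uncontrollable time-varying system. The input points at each singleton $V$. For $V=\{1,2\}$, the only pointing vertex is $1$, which points at itself. It is not a sink, but the input ties it to the sink $2$. Hence $(G_2)$ holds and $(G_3)$ fails. Every box is stabilized by a constant gain, but for $\sigma_{11}=1$ and large $R$ no such gain admits a common quadratic Lyapunov function.

### D. Arbitrarily Fast Stabilization

For patterns without $?$, it is proved in [5] that $(G_4)$ holds iff every time-varying system of the pattern is controllable on a given interval. Within a box, the transfer to zero can in fact be made without knowing the coefficients.

**Theorem 4.** The condition $(G_4)$ is equivalent to each of the following statements.

- (i) For every box and every $\lambda>0$, some constant gain stabilizes the box with rate $\lambda$.
- (ii) For every box and every $t_1>0$, there is a piecewise constant $K(\cdot)$ on $[0,t_1)$ such that under $u=K(t)x$, both $x(t)$ and $u(t)$ tend to zero as $t\to t_1$, for every initial state and every system in the box.

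*Proof.* Under $(G_4)$, only Case 1 of the proof of Theorem 2 is needed, and each use of it halves the rate. Let $\lambda\ge1$, and start from $V=\emptyset$ with rate $2^n\lambda$. This gives (i).

In each step, $\Gamma$, $g$ and the new overshoot are bounded by polynomials in $\lambda$, $c$ and $|W|$. Hence the final gain and its overshoot are bounded by a polynomial $\chi(\lambda)$.

To obtain (ii), we concatenate faster and faster feedbacks, as in [17]. Divide $[0,t_1)$ into consecutive intervals of lengths $2^{-k}t_1$, $k\ge1$, and use the gain with rate $4^k$ on the $k$th interval. On that interval, both $|x|$ and $|u|$ are at most
$$\chi(4^k)^2\,|x(0)|\prod_{i<k}\chi(4^i)\exp(-2^it_1),$$
which tends to zero as $k\to\infty$.

Conversely, let $(G_4)$ fail for $V$. Choose a basis $(q^\alpha)$ of $\mathbb R^V$ whose vectors have positive entries on $V$. Choose a constant matrix of pattern $\mathcal A$, and let $F$ be its principal submatrix on $V$. After scaling this matrix down, the curves $p^\alpha(t)=\exp(-F^\top t)q^\alpha$ stay positive on $[0,1]$.

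Use the columns of this matrix for $j\in V$. Obtain the columns $j\notin V$ from Lemma 1 with $f=0$, applied to all curves at once. This is possible since no $j\notin V$ points at a member of $V$. The convex hull of the points $\pm q^\alpha$ is a neighborhood of zero in $\mathbb R^V$, so the curves $\pm p^\alpha$ satisfy (3) for some $\kappa$. Lemma 2 then contradicts (i) for $\lambda>\log\kappa$. It also contradicts (ii), when that feedback is continued by $u=0$. ∎

**Example 4.** The pattern
$$\mathcal A=\begin{pmatrix}\circ&\star&\circ\\\circ&\circ&\star\\\circ&\circ&\circ\end{pmatrix},\qquad\mathcal B=\begin{pmatrix}\star\\\circ\\\star\end{pmatrix},$$
also taken from [5], violates $(G_4)$ only for $V=\{1,2,3\}$. There the vertex $2$ points at the sink $1$, so $(G_3)$ holds. Every box is quadratically stabilizable, but in some box the decay rates attainable by causal controllers are bounded.

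## IV. Observers

Now let (1) have the output $y(t)=C(t)x(t)$, where $C$ has the pattern $\mathcal C$. The boxes of $(\mathcal A,\mathcal C)$ are defined by transposing those of $(\mathcal A^\top,\mathcal C^\top)$. We call $L$ an *observer gain* for a box if the systems
$$\dot x=(A(t)+LC(t))x \tag{12}$$
are exponentially stable, with a common rate and overshoot, for all measurable $(A,C)$ with values in the box.

**Corollary 1.** Every box of $(\mathcal A,\mathcal C)$ has an observer gain iff $(\mathcal A^\top,\mathcal C^\top)$ satisfies $(G_2)$. Every box has an observer gain with a common quadratic Lyapunov function iff this pattern satisfies $(G_3)$. Every box has observer gains of arbitrarily large rate iff it satisfies $(G_4)$.

*Proof.* Let $F=A+LC$. The transpose of the transition matrix of (12) over $[0,t]$ is the transition matrix over $[0,t]$ of the system with coefficient $s\mapsto F(t-s)^\top$. So $L$ is an observer gain iff $L^\top$ stabilizes the transposed box, with the same rate and overshoot. Moreover, $x^\top Sx$ is a common quadratic Lyapunov function iff $p^\top F^\top Sp<0$ for all $p\ne0$ throughout the box. The claims now follow from Theorems 2, 3 and 4. ∎

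To interpret this, let $\dot x=f(t,x)$, $y=h(t,x)$ be a known, continuously differentiable system whose Jacobians $(D_xf,D_xh)$ lie in a box. The error of the observer
$$\dot{\hat x}=f(t,\hat x)+L\bigl(h(t,\hat x)-y\bigr)$$
obeys an equation of the form (12), by the averaging argument of Section III-B. So an observer gain yields global exponential convergence. The triangular single-output form underlying the classical high-gain observer [18] is one instance of the dual of $(G_4)$. By Corollary 1, constant-gain observers exist, for all signs and bounds, on the strictly larger class described by the dual of $(G_2)$.
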